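\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Gravitational Lenses with Prescribed Masses]{Counting Images of Gravitational Lenses with Prescribed Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bleher, Homma, Ji, and Roeder proved that a generic $n$-point gravitational lens creates $n+1,n+3,\ldots,$ or $5n-5$ images, and that each of these numbers occurs for suitable masses. We study the same problem when the masses are prescribed and only their positions may be chosen. For any masses, the generic numbers of images form a progression $n+1,n+3,\ldots,N$ with $N\ge 3n-1$. We show that $N=5n-5$ for equal masses and that $N=(5-o(1))n$ for masses of bounded ratio. For masses of widely separated sizes, we replace the Khavinson--Neumann bound $5n-5$ by $13n/3-1$, which is sharp whenever $6$ divides $n$.
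\end{abstract}
\maketitle

\section{Introduction}

According to General Relativity, light that passes a group of stars or planets can reach an observer along several paths, so that one source is seen several times. Suppose that there are $n\ge2$ point masses $\sigma_1,\ldots,\sigma_n>0$ at distinct points $z_1,\ldots,z_n$ of the lens plane, and that the source lies behind the origin. The \emph{images} of the source are the solutions of the \emph{lens equation}
\begin{equation}\label{LENS}
\bar z=r(z),\qquad r(z)=\sum_{j=1}^n\frac{\sigma_j}{z-z_j}.
\end{equation}
An image $z$ is \emph{simple} if $|r'(z)|\neq1$, and the lens is simple if all of its images are.

Petters \cite{P} proved that a simple lens has at least $n+1$ images. Khavinson and Neumann \cite{KN}, adapting a dynamical argument of Khavinson and \'Swi\c{a}tek \cite{KS}, proved that it has at most $5n-5$. Mao, Petters, and Witt \cite{MPW} obtained $3n+1$ images from $n\ge3$ equal masses on a regular polygon, and Rhie \cite{R} reached the upper bound by adding a small mass at the center. Bleher, Homma, Ji, and Roeder \cite[Thm.~1.3]{BHJR} then showed that the numbers of images of simple lenses are exactly $n+1,n+3,\ldots,5n-5$.

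These results have been refined in several directions. Luce, S\`ete, and Liesen \cite{LSL} found sharp bounds for the central mass in Rhie's lens, and in \cite{SLL} they studied the effect of adding a small mass to an arbitrary lens. Lee and Makarov \cite{LM} obtained sharp bounds for lenses with shear and for rational functions with prescribed pole multiplicities. Critically fixed anti-rational maps, which provide extremal examples when the residues need not be positive, were classified in \cite{GH,LLM}.

The constructions in these papers rely on the freedom to choose the residues. In \cite{BHJR}, for instance, each inductive step adds a mass that must be sufficiently small. We ask instead which numbers of images a \emph{given} collection of masses can produce. For $\sigma=(\sigma_1,\ldots,\sigma_n)\in\mathbb{R}_+^n$, we parameterize the lenses with these masses by
\[
\M(\sigma)=\{(z_1,\ldots,z_n)\in\C^n \mid z_i\ne z_j \text{ if } i\ne j\}.
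\]
Let $S\M(\sigma,k)$ be the set of simple lenses in $\M(\sigma)$ with $k$ images, and let $N(\sigma)$ be the largest $k$ for which this set is non-empty.

\begin{thm}\label{GENERAL}
For all $n\ge2$ and all $\sigma\in\mathbb{R}_+^n$, the set $S\M(\sigma,k)$ is a non-empty, open subset of $\M(\sigma)$ if and only if $k=n+1,n+3,\ldots,N(\sigma)$. The complement of the union of these sets lies in a proper real algebraic subset of $\M(\sigma)$. Moreover, $N(\sigma)\ge 3n-1$.
\end{thm}

The problem is thereby reduced to finding one number, $N(\sigma)$. The next theorem shows that the entire list from \cite{BHJR} is realized by a single set of masses.

\begin{thm}\label{EQUAL}
If $n\ge2$ and $\sigma_1=\cdots=\sigma_n$, then $N(\sigma)=5n-5$. Hence each of the numbers $n+1,n+3,\ldots,5n-5$ occurs on a non-empty, open set of positions of $n$ equal masses.
\end{thm}

\begin{thm}\label{COMPARABLE}
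For all $K\ge1$ and $\delta>0$ there is an $n_0$ such that $N(\sigma)\ge(5-\delta)n$ whenever $n\ge n_0$ and $\max\sigma_j\le K\min\sigma_j$.
\end{thm}

For masses of very different sizes, a positive proportion of the list is lost. We call masses \emph{$\epsilon$-separated} if they can be ordered so that $\sigma_{j+1}\le\epsilon\sigma_j$ for all $j$.

\begin{thm}\label{SEPARATED}
For each $n\ge2$ there is an $\epsilon_n>0$ such that all $\epsilon_n$-separated $\sigma\in\mathbb{R}_+^n$ satisfy
\[
N(\sigma)\le \frac{13n}{3}-1.
\]
In particular, $N(\sigma)<5n-5$ if $n\ge7$. If $6$ divides $n$, then for every $\epsilon\in(0,\epsilon_n]$ equality holds for some $\epsilon$-separated $\sigma$.
\end{thm}

\begin{rmk*}
We do not compute $N(\sigma)$ for every $\sigma$. The theorems place $\min_\sigma N(\sigma)$ between $3n-1$ and $13n/3-1$, and we leave its value open.
\end{rmk*}

\subsection{Structure of the Paper}
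Section~\ref{SEMI} describes the nonsimple lenses with given masses. Section~\ref{MINIMA} reduces the counting of images to the counting of minima. Theorems \ref{GENERAL}, \ref{EQUAL}, and \ref{COMPARABLE} are proved in Sections \ref{SEC GENERAL}, \ref{SEC EQUAL}, and \ref{SEC COMPARABLE}. In Section~\ref{SEC SEPARATED} we prove Theorem~\ref{SEPARATED} by following the images of a degenerating lens through all of its scales.

\section{Nonsimple Lenses and Semialgebraic Geometry}\label{SEMI}

As in \cite{BHJR}, we use that projections of semialgebraic sets are semialgebraic, and that a semialgebraic set has the same dimension as its closure and its Zariski closure \cite[Ch.~2]{BCR}. It is classical that two images are created when the source crosses a fold caustic. We need to know that, with the masses fixed, folds can be crossed one at a time.

\begin{prop}\label{NONSIMPLE}
The set $\Delta\subset\M(\sigma)$ of nonsimple lenses is closed and lies in a proper real algebraic subset. The number of images is locally constant off $\Delta$. If $n\ge3$, there is a connected, dense, open set $\mathcal U\subset\M(\sigma)$ each point of which has a neighborhood where the numbers of images of any two simple lenses differ by at most $2$.
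\end{prop}

\begin{proof}
Locally uniformly on $\M(\sigma)$, the images stay away from the masses and from $\infty$. Hence $\Delta$ is closed, and local constancy follows from the Implicit Function Theorem.

Let $L(z)=z-\overline{r(z)}$. Its differential is symmetric, with trace $2$ and determinant $J=1-|r'|^2$. After all masses are translated by $c$, the images correspond to the solutions of $L(z)=-c$. By Sard's Theorem, the semialgebraic set $\Delta$ meets each orbit of the translation group in a null set. It therefore has positive codimension.

A point with $J=0$ is a \emph{fold} if $dJ$ does not vanish on $\ker dL$. The other points with $J=0$ form a finite union of points and smooth arcs on which $dJ\ne0$. Each such arc is tangent to $\ker dL$, so $L$ is constant on it. Thus the set $\Delta_1$ of lenses having a nonsimple image that is not a fold meets each orbit in a finite set, and has codimension at least $2$.

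Suppose that the image $w$ is a fold, and let the unit vector $\xi$ span $\ker dL(w)$. Solving the component of $L=0$ orthogonal to $\xi$ leaves one equation $\phi(x;z_1,\ldots,z_n)=0$ in a real variable $x$, with $\phi=\phi_x=0\ne\phi_{xx}$ at the given image. Let $v_w(z_1,\ldots,z_n)$ be the nearby critical value of $\phi$. According to its sign, there are two simple images near $w$, one nonsimple image, or none. At the given lens,
\[
dv_w=-\re\sum_j\frac{\xi\sigma_j\,dz_j}{(w-z_j)^2}.
\]
If these differentials were proportional for two folds $w_1\neq w_2$, then the degree two map $(z-w_1)^2/(z-w_2)^2$ would take the same value at all $z_j$. This is impossible for $n\ge3$. So the set $\Delta_2$ of lenses with two fold images also has codimension at least $2$. Since $\M(\sigma)$ is a connected manifold, we can take $\mathcal U=\M(\sigma)\setminus\overline{\Delta_1\cup\Delta_2}$.
\end{proof}

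\section{Minima and the Argument Principle}\label{MINIMA}

Let $F$ be the sum of a polynomial and finitely many terms $\sigma_j/(z-z_j)$ with $\sigma_j>0$. A \emph{minimum} of $F$ will mean a solution of $F(z)=\bar z$ with $|F'(z)|<1$. These are the nondegenerate local minima of the time delay function
\[
T(z)=\frac{|z|^2}{2}-\re\int F(z)\,dz,
\]
whose Hessian has eigenvalues $1\pm|F'|$. In particular, minima persist under small perturbations. For $c\in\C$ and $s\in\C\setminus\{0\}$, the substitution $z=c+su$ turns $F(z)=\bar z$ into $F_{c,s}(u)=\bar u$, where
\begin{equation}\label{RESCALE}
F_{c,s}(u)=\frac{F(c+su)-\bar c}{\bar s}.
\end{equation}
It preserves minima and divides all masses by $|s|^2$. Thus $N(\sigma)$ depends only on the ratios of the masses.

By the Argument Principle, a simple $n$-point lens with exactly $\mu$ minima has $n-1+2\mu$ images; see \cite{KN} or \cite[Lem.~5.1]{BHJR}. Since simple lenses are dense,
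\begin{equation}\label{COUNT}
N(\sigma)\ge n-1+2\mu\quad\text{if some lens in $\M(\sigma)$ has at least $\mu$ minima.}
\end{equation}
We will often obtain minima by perturbing an Einstein ring.

\begin{lem}\label{RING}
Suppose that $T_\tau=|z|^2/2-M\log|z|+\tau V(z)+o(\tau)$ in $C^2$ near the circle $|z|=\sqrt M$, up to an additive constant. For small $\tau>0$, each nondegenerate local minimum of the restriction of $V$ to the circle has a nondegenerate local minimum of $T_\tau$ within distance $o(1)$.
\end{lem}

\begin{proof}
In polar coordinates, $(\partial_\rho T_\tau,\tau^{-1}\partial_\theta T_\tau)$ converges in $C^1$ to $(\rho-M/\rho,V_\theta)$, which has a nondegenerate zero at the given point. At the nearby critical point of $T_\tau$, the Hessian has diagonal entries $2+o(1)$ and $\tau(V_{\theta\theta}+o(1))$ and off-diagonal entries $O(\tau)$. It is therefore positive definite.
\end{proof}

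\section{General Case}\label{SEC GENERAL}

\begin{prop}\label{MOMENTS}
For every $\sigma\in\mathbb{R}_+^n$, some lens in $\M(\sigma)$ has at least $n$ minima.
\end{prop}

\begin{proof}
The $n-1$ homogeneous equations $\sum_j\sigma_j\zeta_j^l=0$, $1\le l\le n-1$, have a solution $\zeta\in\C^n\setminus\{0\}$. Suppose that the $\zeta_j$ take only $d<n$ distinct non-zero values. The first $d$ equations are then a Vandermonde system, which forces the total mass at each of these values to vanish. This is impossible, so the $\zeta_j$ are distinct and non-zero. For the same reason, $A=\sum_j\sigma_j\zeta_j^n\ne0$. With $z_j=\tau\zeta_j$ and $M=\sum\sigma_j$, we have
\[
T=\frac{|z|^2}2-M\log|z|+\tau^n\re\frac{A}{nz^n}+O(\tau^{n+1}),
\]
and Lemma~\ref{RING} gives $n$ minima.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GENERAL}]
Proposition~\ref{MOMENTS} and \eqref{COUNT} give $N(\sigma)\ge3n-1$. The number of images of a simple lens is at least $n+1$ and has the same parity as $n+1$. In view of Proposition~\ref{NONSIMPLE}, it remains to show that each listed number occurs.

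Fix a lens and translate it by a large generic $c$. Since $r$ is bounded on $\{|r'|<1\}$, any solution of $z=\overline{r(z)}-c$ with $|r'(z)|<1$ lies in a disk of fixed radius about $-c$. There $|r'|<1/2$, so there is at most one such solution. Thus $n+1$ occurs. This finishes the case $n=2$, where $N(\sigma)=5$.

Let $n\ge3$, and suppose that a listed number $k$ with $n+1<k<N(\sigma)$ is omitted. Near each point of $\mathcal U$, either all simple lenses have fewer than $k$ images or all have more. This divides $\mathcal U$ into two disjoint, non-empty, open sets, contradicting its connectedness.
\end{proof}

\section{Equal Mass Case}\label{SEC EQUAL}

We must find $2n-2$ minima using $n$ unit masses. For $n\ge6$ they can be found within Rhie's family, which is studied in detail in \cite{LSL}; we include the short verification. For $n=4$ we use a rhombus, a family of lenses solved by Asada \cite{As}. The case $n=5$ needs a different construction.

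\begin{prop}\label{SIX}
For $n\ge6$, there is a lens with $n$ unit masses and $2n-2$ minima.
\end{prop}

\begin{proof}
Let $m=n-1$ and $r(z)=1/z+mz^{m-1}/(z^m+A)$ with $A>0$. For $1<x<\sqrt{m+1}$,
\[
x-r(x)=\frac{(x^2-1)(A-\psi(x))}{x(x^m+A)},\qquad \psi(x)=\frac{x^m(m+1-x^2)}{x^2-1}.
\]
The function $\psi$ goes from $+\infty$ to $0$ on this interval, and
\[
\frac{x\psi'(x)}{m\psi(x)}=1-\frac{2x^2}{(x^2-1)(m+1-x^2)}
\]
is positive at $x^2=5/2$ because $m\ge5$. Hence some regular value $A$ of $\psi$ is taken at two points where $\psi'<0$. These points are images with $r'<1$. They also have $r'>-1$, since $(xr(x))'>0$. Rotating by the $m$-th roots of unity gives $2m$ minima.
\end{proof}

\begin{prop}\label{FIVE}
There is a lens with five unit masses and eight minima.
\end{prop}

\begin{proof}
Let $r=q'/q$, so that $T=|z|^2/2-\log|q|$, where
\[
q(z)=\frac{z^5}{\tau}+1-\frac{z^2}{2}+\alpha z^3+\tau(Bz^2+Cz).
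\]
We choose $\alpha>0$, then $B,C\in\mathbb{R}$, and finally a small $\tau>0$. The roots of $q$ are asymptotic to the fifth roots of $-\tau$, so they are distinct.

Lemma~\ref{RING} applies with $M=5$ and $V=-\re(z^{-5}-z^{-3}/2+\alpha z^{-2})$. When $\alpha=0$, the restriction of $V$ to the circle is a multiple of $\cos5\theta-\frac52\cos3\theta$, whose derivative is
\[
-\tfrac52\sin\theta\,(32\cos^4\theta-36\cos^2\theta+5).
\]
This has ten simple zeros, since $0<(9\pm\sqrt{41})/16<1$. So for small $\alpha$ we obtain five minima near the circle.

Next put $z=\tau X+i\sqrt\tau\,Y$ and $p(S)=5S^2-3\alpha S+C$. Expanding $\log q$ shows that, locally in $C^2$,
\[
\tau^{-2}T\longrightarrow X^2-Xp(Y^2)+\tfrac18Y^4+BY^2=\left(X-\tfrac12p(Y^2)\right)^2+U(Y^2),
\]
where $U(S)=S^2/8+BS-p(S)^2/4$. We have
\[
U'(S)=-25S^3+\tfrac{45}2\alpha S^2+\left(\tfrac14-\tfrac92\alpha^2-5C\right)S+B+\tfrac32\alpha C.
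\]
Choose $B$ and $C$ so that this equals $-25(S-\frac{\alpha}5)(S-\frac{3\alpha}{10})(S-\frac{2\alpha}5)$. Then $U(Y^2)$ has nondegenerate local minima at $Y=0$ and $Y=\pm\sqrt{3\alpha/10}$. These give three more minima, near the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{EQUAL}]
By \eqref{COUNT}, the upper bound of \cite{KN}, and Theorem~\ref{GENERAL}, it suffices to find $2n-2$ minima. Propositions \ref{MOMENTS}, \ref{FIVE}, and \ref{SIX} do this for $n=2$, $n=5$, and $n\ge6$. For $n=3$, take the $\zeta_j$ in the proof of Proposition~\ref{MOMENTS} to be the cube roots of unity, as in \cite{MPW}. The origin is then a fourth minimum. For $n=4$, take
\[
r(z)=\frac{2z}{z^2-1}+\frac{2z}{z^2+3}.
\]
Direct substitution shows that the four points with $z^2=1\pm2\sqrt2\,i$ are images with $|r'|=1/\sqrt3$, and that the two points with $z^2=2\sqrt2-3$ are images with $|r'|=\sqrt2-1$.
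\end{proof}

\section{Comparable Mass Case}\label{SEC COMPARABLE}

We will build a finite lens that looks like a triangular lattice near most of its masses. Infinite lattices of equal masses were studied by An \cite{An}, and the function below is a multiple of the Weierstrass zeta function.

\begin{lem}\label{LATTICE}
Let $d>0$, $\ell=\sqrt3\,d/2$, $v=\ell+id/2$, and
\[
\Phi(u)=-u+\ell\sum_{j\in\mathbb{Z}}\left(\coth\frac{\pi(u-jv)}{d}+\sgn j\right).
\]
Then $\Phi(u)=\bar u$ and $\Phi'(u)=0$ at the center of each triangle of the lattice $\mathbb{Z}v+\mathbb{Z}id$.
\end{lem}

\begin{proof}
The function $\Psi(u)=\Phi(u)-\bar u$ is odd and has periods $id$ and $v$. Let $\omega=e^{2\pi i/3}$. Then $\omega\Psi(\omega u)-\Psi(u)$ is entire, doubly periodic, and odd, hence zero. At a center, $\omega u\equiv u$ modulo the lattice, so $\omega\Psi(u)=\Psi(u)$ and $\omega^2\Phi'(u)=\Phi'(u)$.
\end{proof}

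\begin{proof}[Proof of Theorem~\ref{COMPARABLE}]
Assume that $1\le\sigma_j\le K$. Constants may depend on $K$. We distribute the masses, in increasing order, over rings $l=1,2,\ldots$. Let ring $l$ have $m_l$ masses of total mass $M_l$, and put $S_l=M_1+\cdots+M_l$. We group consecutive rings into blocks, with $b$ rings in the $b$-th block. If a block begins with ring $l$ and its lightest mass is $\sigma_j$, then each of its rings receives
\[
1+\left\lfloor\bigl(2\pi\sqrt3\,S_{l-1}/\sigma_j\bigr)^{1/2}\right\rfloor
\]
masses. We stop, after $I$ rings, when too few masses remain to fill the next ring. The masses of ring $l$ are placed at the solutions of $z^{m_l}=(-1)^la_l^{m_l}$, where $a_l=(S_{l-1}+M_l/2)^{1/2}$.

By induction, the first $b$ blocks have total mass $\asymp b^4$. Hence
\[
a_l\asymp m_l\asymp M_l\asymp l,\qquad a_{l+1}-a_l\asymp1,\qquad I\asymp\sqrt n.
\]
We may ignore the $O(\sqrt n)$ unused masses, since they can afterwards be placed so far away that no minimum is destroyed.

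Let $\delta_l$ be the difference between the largest and smallest masses of ring $l$, so that $\sum\delta_l\le K$. Order the masses around the ring so that all partial sums of their deviations from the mean lie in $[-\delta_l,\delta_l]$. This is done by always choosing a deviation of sign opposite to the current sum. Summation by parts shows that ring $l$ contributes
\begin{equation}\label{ONE RING}
\frac{M_l/z}{1-(-1)^l(a_l/z)^{m_l}}+O\Bigl(\delta_l\sum_{z_j\text{ in ring }l}|z-z_j|^{-2}\Bigr)
\end{equation}
to $r(z)$.

Call ring $p$ \emph{good} if the masses of its block differ by at most $I^{-1/4}$, and all rings $l$ with $|l-p|\le I^{1/4}$ exist and belong to that block. There are $O(I^{1/2})$ blocks, each with $O(I^{1/2})$ rings. So only $O(I^{3/4})$ rings are not good, and they contain $o(n)$ masses.

Consider any sequence of such lenses with $n\to\infty$, and in each a mass at a point $a_p\zeta$, $|\zeta|=1$, of a good ring $p$. Passing to a subsequence, the masses of its block converge to some $\sigma_\infty$. Define $d$ by $\sqrt3\,d^2/2=\pi\sigma_\infty$, and let $\ell$ and $v$ be as in Lemma~\ref{LATTICE}. For fixed $j$,
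\[
2\pi a_p/m_{p+j}\to d,\qquad M_{p+j}/a_p\to2\ell,\qquad a_{p+j}-a_p\to j\ell.
\]
Put $z=\zeta(a_p+u)$, with $u$ in a compact set disjoint from the lattice. The errors in \eqref{ONE RING} add up to $O(\sum_l\delta_l/(1+|l-p|))=O(I^{-1/4})$. Subtract $M_l/z$ from each main term with $l<p$. The resulting terms are $O(e^{-c|l-p|})$ for $l\ge p/2$, with some $c>0$, and those with $l<p/2$ add up to $O(1/p)$. We can therefore pass to the limit term by term. Since $S_{p-1}/(a_p+u)-a_p\to-u-\ell$, we find
\[
r_{a_p\zeta,\zeta}(u)\longrightarrow-u-\ell+2\ell\sum_{j\in\mathbb{Z}}\left(\frac1{1-e^{-2\pi(u-jv)/d}}-\mathbf 1_{j<0}\right)=\Phi(u).
\]

As the sequence was arbitrary, Lemma~\ref{LATTICE} gives the following for all large $n$. For each mass on a good ring there are six minima for which it is one of the three strictly nearest masses. Thus there are at least $2n-o(n)$ minima, and \eqref{COUNT} gives $N(\sigma)\ge5n-o(n)$.
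\end{proof}

\section{Separated Mass Case}\label{SEC SEPARATED}

The upper bound in Theorem~\ref{SEPARATED} combines the use of Fatou's theorem in \cite{KS,KN} with rescaling limits, a standard tool for degenerating rational maps; see \cite{Ki,FG}. The key point here is that positivity and separation of the masses leave each limit with at most one finite pole, which is simple.

\subsection{Rescaling Limits}
Fix $n\ge2$ and a sequence of $n$-point lenses $r$ with $\sigma_{j+1}/\sigma_j\to0$ for all $j$. Points, scales, and constants such as $B$ below are also sequences, and we suppress the index. All limits and assertions are taken along a fixed non-principal ultrafilter, so every sequence has a limit in $\C\cup\{\infty\}$. We write $a\ll b$ if $a/b\to0$. Convergence of functions means locally uniform convergence off a finite set. Put
\[
F^*(z)=\overline{F(\bar z)},\qquad g=r^*\circ r-\id,\qquad \lambda=\tfrac{13}3.
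\]
The rational function $g$ is not identically zero, and it vanishes at every image.

A \emph{window} is a pair $W=(c,s)$ with $s>0$, and we write $r_W=r_{c,s}$. For fixed $u\in\C$, the \emph{cell} $W[u]$ consists of the points $z$ with $(z-c)/s\to u$. It equals $(c',s)[0]$ for each of its points $c'$. For a cell $D$, let $m(D)$ and $k(D)$ be the numbers of masses and of images in $D$, and let $\ord_DF$ be the number of zeros minus the number of poles of $F$ in $D$, with multiplicity. Note that $g(c+su)/s=r_W^*(r_W(u))-u$.

Let $F\not\equiv0$ be rational of bounded degree. Writing $F$ as a product of linear factors and their inverses gives two facts.
\begin{enumerate}
\item[(F1)] There are a sequence $\Lambda>0$ and a fixed rational function $Q\not\equiv0$ with $F(c+su)/\Lambda\to Q(u)$. We write $F(c+su)\sim\Lambda Q$. Moreover, $\ord_{W[u]}F=\ord_uQ$.
\item[(F2)] Suppose that $Q(u)=Au^e(1+o(1))$ as $u\to0$, that $s'\ll s$, and that all zeros and poles of $F$ in $W[0]$ are within $O(s')$ of $c$. Then $F(c+s'u)\sim\Lambda(s'/s)^eQ_1$, where $Q_1(u)=Au^e(1+o(1))$ as $u\to\infty$.
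\end{enumerate}

\begin{lem}\label{ONE POLE}
If $r(c+su)-B\sim\Lambda Q$, then $Q=P+\theta/(u-a)$, where $P$ is a polynomial, $\theta=\lim M/(s\Lambda)\ge0$, and $M$ is the total mass in $W[a]$. If $r'(c+su)\sim\Lambda Q$, then $Q$ is the derivative of such a function, with $\theta=\lim M/(s^2\Lambda)$.
\end{lem}

\begin{proof}
Fix any $a$. Since the masses are positive, those in $W[a]$ contribute $(M/s)((u-a)^{-1}+o(1))$ to $r(c+su)$ on a small circle about $a$. The other terms are holomorphic inside the circle. So the principal part of $Q$ at $a$ is $\theta/(u-a)$. The ratio of the total masses of two disjoint non-empty groups tends to $0$ or $\infty$, so $\theta>0$ for at most one $a$. The proof for $r'$ is the same.
\end{proof}

\begin{lem}\label{MIRROR}
Let $D_1=(c_1,s_1)[0]$ and $D_2=(c_2,s_2)[0]$ be cells, possibly equal, such that
\[
\frac{r(c_1+s_1u)-\bar c_2}{s_2}\to R_1(u),\qquad \frac{r(c_2+s_2u)-\bar c_1}{s_1}\to R_2(u),
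\]
where $R_1(0)=0$ and $R_2^*\circ R_1=\id$. Then $\ord_{D_1}g\ge-1$. If neither cell contains a mass, then $\ord_{D_1}g\ge0$.
\end{lem}

\begin{proof}
Let $\theta_j$ be the total mass in $D_j$ divided by $s_1s_2$. On compact subsets of a small punctured disk about $0$, the two displayed functions equal $h_j(u)+\theta_j(1/u+o(1))$, with $h_j$ holomorphic in the whole disk. As $R_j(0)=0$, we have $\theta_j\to0$ and $h_j\to R_j$. On a small circle, therefore,
\[
\frac{g(c_1+s_1u)}{s_1}=\bigl(h_2^*(h_1(u))-u\bigr)+\frac{\theta_1}{uR_1'(u)}+\frac{\theta_2}{R_1(u)}+o(\theta_1+\theta_2).
\]
The first term is holomorphic inside the circle. The next two have simple poles with total residue $(\theta_1+\theta_2)/R_1'(0)$. Thus the Laurent coefficients of $u^{-2},u^{-3},\ldots$ are negligible compared with that of $u^{-1}$, and all of these vanish if $\theta_1=\theta_2=0$. Now apply (F1).
\end{proof}

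By (F1), either $r_W\to\infty$ or $r_W$ converges to a rational function $R$, possibly constant.

\begin{defn}
The cell $D=W[0]$, where $W=(c,s)$, is \emph{linear} if $r_W\to R$ with $R(0)=0\neq R'(0)$. It is \emph{flat} if $r_W\to R$ with $R(0)=R'(0)=0$. Otherwise it is \emph{strong}. In these three cases we put, respectively,
\[
\nu(D)=\ord_Dg,\qquad \kappa(D)=\ord_Dr',\qquad Z(D)=m(D)+\ord_D(r-\bar c).
\]
\end{defn}

None of this depends on the choice of $c\in D$, and $Z(D)$ counts the solutions of $r(z)=\bar c$ in $D$. We will use two consequences of (F1) repeatedly. If $r_W\sim\Lambda Q$ with $\Lambda\to\infty$, then every $W[u]$ is strong, with $Z=m+\ord_uQ$. If $r_W\to R$, then $W[u]$ is strong whenever $R(u)\ne\bar u$, with $Z=m-1$ at a pole of $R$ and $Z=m$ elsewhere.

\subsection{Counting Images in a Cell}

\begin{prop}\label{CELLS}
Let $\beta(\kappa)=\max(1,2\kappa-\frac13)$. For a cell $D$,
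\[
k(D)\le\begin{cases}
\max(0,\lambda Z(D)-2)&\text{if $D$ is strong,}\\
\lambda m(D)+\nu(D)&\text{if $D$ is linear,}\\
\lambda m(D)+\beta(\kappa(D))&\text{if $D$ is flat and $\kappa(D)\ge0$.}
\end{cases}
\]
\end{prop}

We call the following points \emph{marked}: the masses, the zeros of $r'$, the zeros and poles of $g$, and the solutions of $r(z)=\bar w$ for all images $w$. Their number is bounded in terms of $n$. The proof will be an induction on the number of marked points in $D$, and it requires two lemmas. The first treats a cell that is dominated by one mass. By \eqref{RESCALE}, we may take that mass to be a unit mass at the origin; this adds a constant to $r$ and affects nothing above.

\begin{lem}\label{DOMINANT}
Suppose that there is a unit mass at $0$, that $t\to\infty$ and $B\ll t$, and that
\[
t\,(r(tu)-B)\to 1/u+P(u)
\]
for a polynomial $P$ of degree at most $d$. Suppose that either $tB\to\infty$, or $B=0$ and $P\not\equiv0$. Let $E=(0,t)[0]$. If Proposition~\ref{CELLS} holds for all cells with fewer marked points than $E$, then
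\[
k(E)\le\lambda(m(E)-1)+\max\left(\tfrac{10}3,\,2d+2\right).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{ONE POLE}, the other masses in $E$ tend to $0$. By the Maximum Principle, $r-B$ differs in $E$ by $O(1/t)$ from the contribution of the masses in $E$. Hence, for all $0<\rho\ll t$,
\begin{equation}\label{POINT}
\rho\,(r(\rho u)-B)\to\frac1u,\qquad\text{that is,}\qquad r_{0,\rho}(u)=\frac B\rho+\frac1{\rho^2}\left(\frac1u+o(1)\right).
\end{equation}
Partition $E\setminus\{0\}$ into the cells $C_\zeta=(\zeta,|\zeta|)[0]$. Each has fewer marked points than $E$, and its type can be read from \eqref{POINT} with $\rho=|\zeta|$. In the three cases below, every cell that is not mentioned is strong with $Z=m$.

Suppose that $B\to\infty$. Then $C_{-1/B}$ is strong with $Z=m+1$, and $C_{\bar B}$ is flat with $\kappa=0$. So $k(E)\le\lambda(m(E)-1)+(\lambda-2)+1$, and $\lambda-1=10/3$.

Suppose that $B\to b\in\C\setminus\{0\}$. Then $r\to R=b+1/u$, and the cells at the solutions of $R(u)=\bar u$ are linear. Since $R^*\circ R$ is a M\"obius map other than the identity, their numbers $\nu$ add up to at most $2$. So $k(E)\le\lambda(m(E)-1)+2$.

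Finally, suppose that $B\to0$. Then the cells $C_\zeta$ with $|\zeta|\to1$ are linear. Put $t_0=t$ if $B=0$, and $t_0=1/|B|$ otherwise. Then $t_0\to\infty$ and $t_0r(t_0u)\to1/u+P_0(u)$, where $P_0$ is $P$ or a non-zero constant. Let $l=\ord_0P_0\le d$. Using \eqref{POINT} with $\rho=1/t_0$, we obtain
\[
\frac{g(t_0u)}{t_0}\to-\frac{u^2P_0(u)}{1+uP_0(u)},\qquad t_0\,g(u/t_0)\to P_0^*(1/u).
\]
So $g$ has total order $l+2$ on $\{z\ll t_0\}$ and total order $-l$ on $\{z=O(1/t_0)\}$. Its orders on the cells $C_\zeta$ with $1/t_0\ll\zeta\ll t_0$ therefore add up to $2l+2$. For such $\zeta$, Lemma~\ref{MIRROR} applies to $C_\zeta$ and $C_{1/\bar\zeta}$ by \eqref{POINT}. Let $h$ be the number of strong cells $C_\zeta$ that contain a mass. It follows that the numbers $\nu$ of the linear cells add up to at most $2l+2+2h$. Each of these $h$ strong cells has $k\le\lambda m-2$, so $k(E)\le\lambda(m(E)-1)+2l+2$.
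\end{proof}

The second lemma rests on Fatou's theorem: for a rational map of degree at least $2$, the basin of an attracting fixed point, and the basin of each attracting direction at a fixed point of multiplier $1$, contains a critical point \cite[\S\S8, 10]{Mi}.

\begin{lem}\label{FATOU}
Let $R$ be a rational function of degree at least $2$, and let $u_0\in\C$ be fixed by $f=\overline R$. Let $\omega$ be the winding number of $R(u)-\bar u$ around $u_0$, and let $p$ be the number of critical points, with multiplicity, whose $f$-orbits converge to $u_0$. Then $\nu=\ord_{u_0}(R^*\circ R-\id)$ satisfies $\nu\le\omega+2p$.
\end{lem}

\begin{proof}
Note that $f^2=R^*\circ R$, and that if $u$ is critical for $f^2$, then $u$ or $f(u)$ is critical for $f$. If $|R'(u_0)|>1$, then $\nu=\omega=1$. If $|R'(u_0)|<1$, then $\nu=1$, $\omega=-1$, and $p\ge1$.

Otherwise we may assume that $u_0=0$ and $R'(0)=1$. Write $u=x+iy$. Near $0$, the set $\im(f(u)-u)=0$ is a smooth curve tangent to the real axis. On it, $f(u)-u$ is a real function $d(x)$, and $f^2(u)-u=(2+o(1))d(x)$. Hence $d(x)=Ax^\nu+\cdots$ and $f^2(u)=u+2Au^\nu+\cdots$ for some real $A\ne0$. Let $j\in\{0,1,2\}$ of the $\nu-1$ attracting directions of $f^2$ be real. The vector field $f(u)-u$ has the same index as $(Ax^\nu,-y)$, which is $j-1$. Thus $\omega=1-j$. The map $f$ permutes the attracting directions by complex conjugation, in $(\nu-1+j)/2=(\nu-\omega)/2$ orbits. The union of the basins of each orbit contains a critical point of $f$.
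\end{proof}

\begin{proof}[Proof of Proposition~\ref{CELLS}]
Let $D=W[0]$ with $W=(c,s)$, and write $m=m(D)$. All three bounds are non-negative. For a linear cell with $r_W\to R$, this is because $\nu(D)\ge1$ if $R^*\circ R\ne\id$, while Lemma~\ref{MIRROR} applies with $D_1=D_2=D$ otherwise. So we may assume that $D$ contains an image, and we take it as $c$. If $c$ is the only marked point in $D$, then $k(D)=1$, and $Z(D)\ge1$ or $\nu(D)\ge1$ where defined, so the bounds hold.

Otherwise let $s'\ll s$ be the largest distance from $c$ to a marked point of $D$, and put $W'=(c,s')$. The marked points of $D$ are divided among at least two cells of $W'$. By induction, the proposition holds for every cell of $W'$.

\smallskip\noindent\emph{Strong cells.}
Let $r_W\sim\Lambda Q$ and $e=\ord_0Q=Z(D)-m$. Here $\Lambda\not\to0$, and $\Lambda\to\infty$ if $e\ge1$. By (F2), $r_{W'}\sim\Lambda'Q_1$ with $\Lambda'=\Lambda(s'/s)^{e-1}$. If $\Lambda'\to\infty$, then all cells of $W'$ are strong and their numbers $Z$ add up to $Z(D)$, which gives the bound.

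If not, then $e\ge2$. We cannot have $\Lambda'\to0$. Indeed, the scale $t$ with $\Lambda(t/s)^{e-1}=1$ would then satisfy $s'\ll t\ll s$ and $r_{c,t}\to Au^e$. The simple non-zero solutions of $Au^e=\bar u$ would give images at distance $\asymp t$ from $c$, contrary to the choice of $s'$.

Thus $r_{W'}\to R=P+\theta/(u-a)$ with $\deg P=e$, by Lemma~\ref{ONE POLE}. Let $\eta=1$ if $\theta>0$, and $\eta=0$ otherwise. For each solution $u$ of $R(u)=\bar u$, define $\omega_u$ and $p_u$ as in Lemma~\ref{FATOU}. We claim that
\[
k(W'[u])\le\lambda m(W'[u])+\omega_u+\tfrac83p_u.
\]
For a linear cell this follows from that lemma. For a flat cell, $1\le\kappa=\ord_uR'\le p_u$ and $\omega_u=-1$, and the claim follows from $2\kappa-\frac13\le\frac83\kappa-1$. The Argument Principle gives $\sum\omega_u=e+\eta$. Since $\infty$ is fixed and $R'$ has $e-1+2\eta$ zeros, $\sum p_u\le e-1+2\eta$. Therefore
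\begin{align*}
k(D)&\le\lambda(m-\eta)+e+\eta+\tfrac83(e-1+2\eta)\\
&=\lambda(m+e)-\tfrac23e-\tfrac83+2\eta\ \le\ \lambda Z(D)-2.
\end{align*}

\smallskip\noindent\emph{Linear cells.}
By (F2) and Lemma~\ref{ONE POLE}, $r_{W'}\to R=\gamma u+C+\theta/(u-a)$ with $\gamma\ne0$. The orders of $g$ on the cells of $W'$ add up to $\nu(D)$. If $G=R^*\circ R-\id$ is not identically zero, these orders are the orders of $G$.

Suppose that $\theta>0$. Then $R^*\circ R$ has degree $4$ and fixes $\infty$. So $G$ has three finite poles and $\nu(D)+3$ finite zeros. At most two cells of $W'$ are flat. Each of them has $\kappa=1$, hence $\beta=1+\frac23$, and lies at a simple zero of $G$. Thus
\[
k(D)\le\lambda(m-1)+\nu(D)+3+\tfrac43=\lambda m+\nu(D).
\]
If $\theta=0$ and $G\not\equiv0$, then $G$ has $\nu(D)$ zeros and no cell is flat, so the bound holds again.

If $G\equiv0$, then $\overline R$ is the reflection in a line. The cells on that line are linear, and the others are strong with $Z=m$. Let $h$ of the latter contain a mass. Applying Lemma~\ref{MIRROR} to each strong cell and its reflection, we see that the numbers $\nu$ of the linear cells add up to at most $\nu(D)+2h$. Hence $k(D)\le\lambda m-2h+\nu(D)+2h$.

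\smallskip\noindent\emph{Flat cells.}
Let $\kappa=\kappa(D)\ge0$ and $r'(c+su)\sim\Lambda Q$. Then $\Lambda$ is bounded, and $\Lambda\to0$ if $\kappa=0$. By (F2) and Lemma~\ref{ONE POLE},
\[
r'(c+s'u)\sim\Lambda'H'(u),\qquad \Lambda'\to0,\qquad H=P+\theta/(u-a),\qquad\deg P=\kappa+1.
\]
So $r_{W'}=C+o(1)$ for a sequence of constants $C$. If $C\to\infty$, then all cells of $W'$ are strong with $Z=m$, and $k(D)\le\lambda m$. Otherwise the same is true of all cells but one, $E=W'[u_0]$, which is flat. Let $h$ of the strong cells contain a mass.

If $H(u_0)$ is finite, then $0\le\kappa(E)\le\deg H-1\le\kappa+h$. Hence
\[
k(D)\le\lambda m-2h+\beta(\kappa+h)\le\lambda m+\beta(\kappa).
\]

If $u_0$ is the pole of $H$, normalize so that the heaviest mass in $E$ is a unit mass at $0$, and let $t$ be the scale $s'$ in the new coordinate. Lemma~\ref{ONE POLE} gives $t^2\Lambda'\to1/\theta$, so $t\to\infty$. Integrating, $t(r(tu)-B)\to1/u+P_1(u)$ for some $B$, with $\deg P_1=\kappa+1$. We have $B\ll t$ because $E$ is flat. If $tB$ is bounded, we absorb it into $P_1$ and take $B=0$. Lemma~\ref{DOMINANT} now gives
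\[
k(E)\le\lambda(m(E)-1)+2\kappa+4=\lambda m(E)+2\kappa-\tfrac13.
\]
Adding the strong cells, $k(D)\le\lambda m+\beta(\kappa)$.
\end{proof}

\subsection{Examples}
Fix $0<\epsilon<1$. In this subsection limits have their usual meaning. By \emph{$m$ masses in the field $P$} we mean a function $P(z)+\sum_{j=1}^m\sigma_j/(z-z_j)$ whose masses are $\epsilon$-separated. The next lemma applies Rhie's perturbation, in the general form of \cite{SLL}, to the tetrahedral critically fixed map of \cite{GH,LLM}.

\begin{lem}\label{FOUR}
There are four masses in the field $z^2/3$ for which the resulting function $F$ has nine minima, with $|F'|$ as close to $1$ as we wish at each of them.
\end{lem}

\begin{proof}
At the cube roots of unity, $F_0(z)=z^2/3+2/(3z)$ satisfies $F_0=\bar z$, $F_0'=0$, and $F_0''=2$. Form $F$ by adding masses $\delta_j=\epsilon^j\delta$ at points $w_j$, $j=1,2,3$. Let $F_j$ be $F$ with the mass $\delta_j$ omitted. For small $\delta$, the Implicit Function Theorem provides points $w_j$, within $O(\delta)$ of the three roots, such that $F_j(w_j)=\bar w_j$ for all $j$. Then
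\[
F_{w_j,\sqrt{\delta_j}}(u)=1/u+\sqrt{\delta_j}\,u^2+O(\delta).
\]
Lemma~\ref{RING} gives three minima near each $w_j$, and $|F'|\to1$ at them as $\delta\to0$.
\end{proof}

\begin{lem}\label{TWO MORE}
Suppose that some $m$ masses in the field $z^2/3$ have at least $\mu$ minima. Then some $m+2$ masses in the field $0$ have at least $\mu+1$ minima. Moreover, for every $\gamma<1$ close enough to $1$, some $m+2$ masses in the field $\gamma z$ have at least $\mu+2$ minima.
\end{lem}

\begin{proof}
Let $\gamma_0\in\{0,1\}$. For small $\tau>0$, the equations
\[
x_1+\epsilon x_2=i,\qquad x_1^2+\epsilon x_2^2=\gamma_0\tau^2
\]
have a solution for which $x_1$ and $x_2$ tend to distinct non-zero limits as $\tau\to0$. Then $A=x_1^3+\epsilon x_2^3$ has the same non-zero limit as $x_1^2(x_1-x_2)$. The function
\[
F(z)=\gamma_0z-\frac i\tau+\frac1{z+\tau/x_1}+\frac\epsilon{z+\tau/x_2}
\]
equals $Az^2/\tau^3+O(z^3/\tau^4)$ for $z=o(\tau)$. Choose $s\in\C$ with $As^2/(\tau^3\bar s)=1/3$. Then $|s|\asymp\tau^3$ and $F_{0,s}\to u^2/3$. If the given masses $\sigma_j$ are at the points $u_j$, add masses $|s|^2\sigma_j$ to $F$ at the points $su_j$. For small $\tau$, the $m+2$ masses are $\epsilon$-separated and there are $\mu$ minima near $0$.

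If $\gamma_0=0$, there is one more minimum near $i/\tau$, because $F_{i/\tau,1}\to0$. If $\gamma_0=1$, fix $\tau$ and replace the term $z$ by $\gamma z$. The $\mu$ minima persist for $\gamma$ near $1$. Put $z=X/\sqrt{1-\gamma}+iy$, and let $M$ be the total mass. As $\gamma\uparrow1$, up to an additive constant,
\[
T\longrightarrow X^2/2-M\log|X|+y^2-y/\tau
\]
locally in $C^2$ on $X\ne0$. This gives two more minima, with $X$ near $\pm\sqrt M$. In both cases a translation removes the constant term, since $c\mapsto\gamma c-\bar c$ is onto for $0\le\gamma<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SEPARATED}]
If no $\epsilon_n$ exists, then there is a sequence of simple lenses with $\sigma_{j+1}/\sigma_j\to0$, each having more than $\lambda n-1$ images. After a small perturbation, $z_1\ne0$. Replace $r$ by $r_{z_1,\sqrt{\sigma_1}}$, which has a unit mass at $0$ and constant term $B=-\bar z_1/\sqrt{\sigma_1}\ne0$. Choose $t\to\infty$ so fast that $tB\to\infty$ and that $B$ and the positions of all masses and images are $\ll t$. Then $t(r(tu)-B)\to1/u$. By Proposition~\ref{CELLS} and Lemma~\ref{DOMINANT} with $d=0$, there are at most $\lambda(n-1)+10/3=\lambda n-1$ images, a contradiction.

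For sharpness, we show by induction on $j\ge1$ that some $6j-2$ masses in the field $z^2/3$ have at least $10j-1$ minima. Lemma~\ref{FOUR} is the case $j=1$. Given the claim for $j$, Lemma~\ref{TWO MORE} provides $6j$ masses in the field $\gamma z$ with at least $10j+1$ minima, for every $\gamma<1$ close to $1$. Take $F$ from Lemma~\ref{FOUR} with a minimum $w$ at which $\gamma=|F'(w)|$ is in this range. As $s\to0$ with a suitable fixed argument, $F_{w,s}\to\gamma u$. Insert the $6j$ masses at $w$, with positions multiplied by $s$ and masses by $|s|^2$. For small $s$ this gives $6j+4$ masses, still $\epsilon$-separated, with at least $8+(10j+1)$ minima. This completes the induction.

Finally, Lemma~\ref{TWO MORE} yields a lens with $n=6j$ masses that are $\epsilon$-separated and have at least $10j$ minima. By \eqref{COUNT}, these masses satisfy $N(\sigma)\ge26j-1=13n/3-1$.
\end{proof}

\begin{thebibliography}{00}

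\bibitem{An} J. H. An. Gravitational Lensing by Point Masses on Regular Grid Points. arXiv:astro-ph/0612192.

\bibitem{As} H. Asada. Five Point Mass Gravitational Lenses in a Rhombus as a Soluble Model Giving the Maximum Number of Images. arXiv:0904.1656.

\bibitem{BHJR} P. M. Bleher, Y. Homma, L. L. Ji, R. K. W. Roeder. Counting Zeros of Harmonic Rational Functions and Its Application to Gravitational Lensing. \textit{International Mathematics Research Notices.} Volume 2014. arXiv:1206.2273.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy. \textit{Real Algebraic Geometry.} Springer, Berlin (1998).

\bibitem{FG} C. Favre, C. Gong. Generalized Rescaling Limits of a Sequence of Rational Maps. arXiv:2605.10131.

\bibitem{GH} L. Geyer, M. Hlushchanka. Classification of Critically Fixed Anti-Thurston Maps. arXiv:2006.10788.

\bibitem{KN} D. Khavinson, G. Neumann. On the Number of Zeros of Certain Rational Harmonic Functions. \textit{Proceedings of the American Mathematical Society.} Volume 134, Pages 1077--1085, 2006.

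\bibitem{KS} D. Khavinson, G. \'Swi\c{a}tek. On the Number of Zeros of Certain Harmonic Polynomials. \textit{Proceedings of the American Mathematical Society.} Volume 131, Pages 409--414, 2003.

\bibitem{Ki} J. Kiwi. Rescaling Limits of Complex Rational Maps. \textit{Duke Mathematical Journal.} Volume 164, Pages 1437--1470, 2015.

\bibitem{LM} S.-Y. Lee, N. Makarov. Sharpness of Connectivity Bounds for Quadrature Domains. arXiv:1411.3415.

\bibitem{LLM} R. Lodge, Y. Luo, S. Mukherjee. Circle Packings, Kissing Reflection Groups and Critically Fixed Anti-Rational Maps. \textit{Forum of Mathematics, Sigma.} Volume 10, 2022.

\bibitem{LSL} R. Luce, O. S\`ete, J. Liesen. Sharp Parameter Bounds for Certain Maximal Point Lenses. arXiv:1312.4778.

\bibitem{MPW} S. Mao, A. O. Petters, H. J. Witt. Properties of Point Mass Lenses on a Regular Polygon and the Problem of Maximum Number of Images. arXiv:astro-ph/9708111.

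\bibitem{Mi} J. Milnor. \textit{Dynamics in One Complex Variable.} Third edition. Princeton University Press, Princeton (2006).

\bibitem{P} A. O. Petters. Morse Theory and Gravitational Microlensing. \textit{Journal of Mathematical Physics.} Volume 33, Pages 1915--1931, 1992.

\bibitem{R} S. H. Rhie. $n$-point Gravitational Lenses with $5(n-1)$ Images. arXiv:astro-ph/0305166.

\bibitem{SLL} O. S\`ete, R. Luce, J. Liesen. Creating Images by Adding Masses to Gravitational Point Lenses. arXiv:1405.2785.

\end{thebibliography}
\end{document}
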